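\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title[Global Stability for a Prion Equation]{Global Stability for a Prion Equation with\\ Polymer Joining and Concave Splitting Rates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Prions, polymer joining, endemic equilibrium, global stability, concave order.}

\begin{abstract}
We determine the long-time behavior of the prion equation with polymerization, polymer splitting, and polymer joining for concave splitting rates, a setting in which no reduction to ordinary differential equations is available. For vanishing critical size we prove that the infection dies out if $\mathcal R_0\le1$, and that it persists and has exactly one endemic equilibrium if $\mathcal R_0>1$. This equilibrium is globally asymptotically stable whenever polymers are not degraded faster than monomers. The strengths of joining and saturation and the size of the initial data are arbitrary. Global stability is also proved for small positive critical sizes. The proof rests on a comparison principle in the increasing concave order.
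\end{abstract}
\maketitle

\section{Introduction}

Scrapie, BSE, and Creutzfeldt-Jakob disease are attributed to aggregates of a misfolded protein $PrP^{Sc}$ which multiply at the expense of its normal form $PrP^C$. In the theory of nucleated polymerization \cite{Masel} these aggregates are linear polymers. They lengthen by converting monomers, and their number grows because they break. Fragments below a critical size $y_0$ dissolve into monomers. The basic question for a model of this mechanism is whether an inoculum is cleared or takes hold and, in the second case, whether the size distribution settles down.

We study this question for the model of \cite{GPW06,GvDWW07}, in which polymers may also join. The number $v(t)$ of monomers and the density $u(t,y)$ of polymers of size $y>y_0$ solve
\begin{align}
v'&=\lambda-\gamma v-cU+2\int_{y_0}^\infty\beta(y)u(y)\int_0^{y_0}z\kappa(z,y)\,\rd z\,\rd y\,,\label{eqv}\\
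\partial_tu+c\,\partial_yu&=-(\mu+\beta(y))u+2\int_y^\infty\beta(z)\kappa(y,z)u(z)\,\rd z+\eta\,(u*u-2Uu)\,,\label{equ}
\end{align}
with $u(t,y)=0$ for $y\le y_0$. Here
$$
U=\int_{y_0}^\infty u\,\rd y\,,\qquad P=\int_{y_0}^\infty yu\,\rd y\,,\qquad c=\frac{\tau v}{1+\nu P}
$$
are the number, the mass, and the growth speed of the polymers. Monomers are produced at rate $\lambda$, and $\gamma$ and $\mu$ are the degradation rates. The constants $\tau$, $\nu$, and $\eta$ measure polymerization, its saturation, and joining. A polymer of size $y$ splits at rate $\beta(y)$, and $\kappa(\cdot,y)$ is the size distribution of a fragment. An equilibrium with $u\ne0$ is called \emph{endemic}.

Existence and uniqueness of solutions were established by Leis and Walker \cite{LW,LW2} for $y_0>0$ and general size-dependent rates. Convergence to an endemic equilibrium is known in two situations, and in both the problem reduces to three ordinary differential equations. If $\beta$ is linear and $\kappa=1/y$, the equations for $(v,U,P)$ close. For $\eta=\nu=0$ this leads to global stability \cite{PPWZ,EPW}; the stability analysis of \cite{GvDWW07} for $\eta>0$ concerns the closed system. If instead the polymerization rate is proportional to size, $\beta$ is a power, and $y_0=\eta=0$, a self-similar change of variables applies, and Gabriel \cite{G15} proved global stability for $\gamma\ge\mu$.

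For other rates and $\eta=0$, the stability or instability of the disease-free state was analyzed in \cite{C09,C10}. Some restriction on the rates is needed to go further. There may be several endemic equilibria if $\tau$ depends on size \cite{C10}, and there are periodic solutions if saturation is replaced by an increasing incidence \cite{G12}. The stability of the endemic state is recorded as an open problem in \cite{CDP}. Joining is an additional obstacle, because it makes \eqref{equ} nonlinear even for a given speed. For the continuous coagulation-fragmentation equation without detailed balance, convergence to equilibrium has been obtained for a solvable model \cite{DLP} and for perturbations of constant kernels \cite{BT}.

In this article we prove global stability of the endemic equilibrium for every concave splitting rate, for instance $\beta(y)=\beta_0y^\alpha$ with $0<\alpha\le1$, and for all $\eta,\nu\ge0$. We treat a class of kernels containing $\kappa=1/y$, first for $y_0=0$ and then, with $\kappa=1/y$, for small $y_0>0$. As in \cite{G15} we assume $\gamma\ge\mu$, which expresses that $PrP^{Sc}$ resists degradation at least as well as $PrP^C$. To our knowledge, this is the first proof of convergence to an endemic state that does not go through a finite-dimensional reduction, and the first proof that the size distribution converges when polymers join.

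\section{Main Results}

The rates $\lambda,\gamma,\mu,\tau>0$ and $\nu,\eta\ge0$ are constants, and
\begin{equation}\label{beta}
\beta:[0,\infty)\to[0,\infty)\ \text{ is continuous and concave}\,,\qquad\beta(0)=0\,,\qquad\beta\not\equiv0\,.
\end{equation}
Thus $\beta$ is non-decreasing and positive on $(0,\infty)$, and $\beta(y)/y$ is non-increasing. We take $\kappa(z,y)=k_0(z/y)/y$, where $k_0$ is a probability density on $(0,1)$ with $k_0(\xi)=k_0(1-\xi)$. If $y_0>0$, we always take $k_0\equiv1$. Put
$$
F\varphi(y):=\beta(y)\Big(2\int_0^1\varphi(\xi y)k_0(\xi)\,\rd\xi-\varphi(y)\Big)\,,\qquad\varphi_x(y):=\min\{x,y\}\,.
$$
Our structural assumption is that
\begin{equation}\label{H}
F\varphi_x\ \text{ is concave on $[x,\infty)$ for every $x>0$}\,.
\end{equation}
For $k_0\equiv1$ it holds for \emph{every} $\beta$ satisfying \eqref{beta}. More generally, it holds if $y\beta'(y)\le\alpha\beta(y)$ and $\alpha\sup k_0\le\inf k_0$ for some $\alpha\in(0,1]$. Indeed, for $w=y/x\ge1$ we have $F\varphi_x(y)=x\beta(y)g(w)$, where
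$$
g\ge0\,,\qquad g'(w)=2\int_0^{1/w}\xi k_0(\xi)\,\rd\xi\le\frac{\sup k_0}{w^2}\,,\qquad g''(w)=-\frac{2k_0(1/w)}{w^3}\,.
$$
Hence $(F\varphi_x)''\le(2\alpha g'+wg'')\beta/y\le0$ on $(x,\infty)$.

Let $\M$ be the set of non-negative Borel measures on $[0,\infty)$ with finite norm $\|u\|:=\int(1+y)\,|u|(\rd y)$. We write $\la u,\varphi\ra:=\int\varphi\,\rd u$, $U(u):=\la u,1\ra$, and $P(u):=\la u,y\ra$. Unless the norm is mentioned, $\M$ carries the weak topology defined by the continuous functions $\varphi=O(1+y)$. A \emph{test function} is a function in $C^1([0,\infty))$ which is affine for large $y$. We set
\begin{align*}
Q(u;\varphi)&:=\iint\big(\varphi(y+z)-\varphi(y)-\varphi(z)\big)\,u(\rd y)\,u(\rd z)\,,\\
N(u;\varphi)&:=2\la u,\beta/y\ra\int_0^{y_0}\varphi(z)\,\rd z\qquad(N:=0\text{ if }y_0=0)\,.
\end{align*}

\begin{definition}\label{D1}
A solution on an interval $I$ is a continuous map $(v,u):I\to(0,\infty)\times\M$ such that $u(t)$ is supported in $[y_0,\infty)$, $v$ solves \eqref{eqv}, and
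\begin{equation}\label{weak}
\frac{\rd}{\rd t}\la u,\varphi\ra=c\la u,\varphi'\ra+\la u,F\varphi\ra-N(u;\varphi)+\eta Q(u;\varphi)-\mu\la u,\varphi\ra
\end{equation}
for every test function $\varphi$.
\end{definition}

This includes the classical and weak solutions constructed in \cite{LW}. Global solutions exist for all initial values (Lemma~\ref{L1}). Our results apply to every solution, so uniqueness is not needed. An equilibrium is \emph{globally asymptotically stable} in a class of solutions on $[0,\infty)$ if it is Lyapunov stable and attracts each solution of the class, both with respect to the norm $|v|+\|u\|$.

\subsection{Vanishing Critical Size}

The case $y_0=0$ describes a nucleus which is negligible compared with a typical polymer; see \cite{DGL} for its derivation when $\eta=\nu=0$. The speed in the disease-free state is $c_0:=\tau\lambda/\gamma$. We show in Subsection~\ref{Sprof} that there is exactly one pair $(\Lambda_0,f_0)\in\R\times\M$ with $P(f_0)=1$ and
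$$
\la f_0,c_0\varphi'+F\varphi\ra=\Lambda_0\la f_0,\varphi\ra
$$
for all test functions. It is the Perron eigenpair studied in \cite{DG}. We define $\mathcal R_0:=\Lambda_0/\mu$. For $\beta(y)=\beta_0y$ this gives $\mathcal R_0=\sqrt{\beta_0c_0}/\mu$.

\begin{theorem}\label{T1}
Let $y_0=0$ and assume \eqref{beta} and \eqref{H}.
\begin{itemize}
\item[\rm(a)] If $\mathcal R_0\le1$, then $(\lambda/\gamma,0)$ is globally asymptotically stable in the class of all solutions.
\item[\rm(b)] If $\mathcal R_0>1$, there is exactly one endemic equilibrium $(v_e,u_e)$, and $u_e\in W^1_1(0,\infty)$. Moreover, there is $\varepsilon>0$ such that $\liminf_{t\to\infty}P(t)\ge\varepsilon$ for every solution with $P(0)>0$.
\item[\rm(c)] If $\mathcal R_0>1$ and $\gamma\ge\mu$, then $(v_e,u_e)$ is globally asymptotically stable in the class of solutions with $P(0)>0$.
\end{itemize}
\end{theorem}

The main point is (c). We regard the system as a feedback loop between the moments $(v,U,P)$ and the shape $f=u/P$. The moments feel the shape only through $D=\la f,\beta\ra$, and the shape feels the moments only through $c$ and $r=\eta P/c$. We show that $f$ depends monotonically on $(c,r)$ in the increasing concave order. On a compact invariant set this gives an upper bound for the oscillation of $D$, while the moment equations give a lower bound. An inequality between stationary shapes (Lemma~\ref{Lmono}) shows that the two bounds are compatible only at an equilibrium.

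Several ingredients are classical. The order comes from probability theory \cite{SS}, comparison with multiples of a positive state goes back to Krasnosel'skii \cite{Kr}, and the loop argument is in the spirit of the small-gain theorems of \cite{AS}. The use of $v+P$ as an unknown when $\gamma\ge\mu$ appears in \cite{G15}. A comparison principle for Bernstein transforms was used for coagulation and fragmentation in \cite{DLP}.

\subsection{Positive Critical Size}

In the next result $\mathcal R_0$ is still the number defined above.

\begin{theorem}\label{T2}
Let $\kappa(z,y)=1/y$ and assume \eqref{beta}, $\mathcal R_0>1$, and $\gamma\ge\mu$. There is $y_*>0$, depending only on the rates, such that \eqref{eqv}-\eqref{equ} has exactly one endemic equilibrium for $0<y_0\le y_*$. It is globally asymptotically stable in the class of solutions with $P(0)>0$.
\end{theorem}

The loss of small fragments disturbs the comparison principle. However, the resulting errors are small multiples of the oscillation itself, and a quantitative form of Lemma~\ref{Lmono} absorbs them.

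We do not obtain a rate of convergence. The proof does not cover convergence to the endemic state for $\gamma<\mu$, superlinear splitting rates, or size-dependent $\tau$, $\mu$, and $\eta$.

\section{Proof of Theorem~\ref{T1}}

In Subsections~\ref{Spre}, \ref{Sorder}, and \ref{Spers} we allow $0\le y_0\le1$, with constants independent of $y_0$. Elsewhere in this section $y_0=0$.

\subsection{Preliminaries}\label{Spre}

A set $\Omega\subset(0,\infty)\times\M$ is called \emph{invariant} if it is non-empty and compact and each of its points lies on a solution $\R\to\Omega$. Recall that a bounded subset of $\M$ is relatively compact if and only if $\int_{y>R}y\,\rd u\to0$ uniformly on it as $R\to\infty$.

\begin{lemma}\label{L1}
{\rm(a)} Solutions starting in a given compact set remain in a compact set.

{\rm(b)} All invariant sets lie in one compact set $\K_0=\{C_0^{-1}\le v\le C_0,\ \la u,1+y^2\ra\le C_0\}$.

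{\rm(c)} A sequence of solutions with values in a compact set has a subsequence converging locally uniformly to a solution. In particular, if a solution on $\R$ has relatively compact range, the closure of the range is invariant.

{\rm(d)} For each $v^0>0$ and $u^0\in\M$ supported in $[y_0,\infty)$ there is a solution on $[0,\infty)$ starting at $(v^0,u^0)$.
\end{lemma}

\begin{proof}
Since $\beta(y)\le\mu/2+Cy$, we have
\begin{equation}\label{bounds}
(v+P)'=\lambda-\gamma v-\mu P\,,\qquad U'\le CP-\frac\mu2U\,,\qquad v'\ge\lambda-(\gamma+\tau U)v\,.
\end{equation}
This bounds $v$, $P$, $U$, and $1/v$. Let $\Phi_R(y):=\int_0^y\min\{z,R\}\,\rd z$. Then $\Phi_R'\le y$, $F\Phi_R\le0$, and $Q(u;\Phi_R)\le P^2$, so that
$$
\frac{\rd}{\rd t}\la u,\Phi_R\ra\le cP+\eta P^2-\mu\la u,\Phi_R\ra\,.
$$
Consequently,
$$
\int_{y>R}y\,\rd u(t)\le\frac2R\la u(t),\Phi_R\ra\le\big\la u(0),\min\{2y,y^2/R\}\big\ra+\frac CR\,,
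$$
which gives (a). For (b) we integrate the same inequalities from $-\infty$ and let $R\to\infty$. The right-hand sides of \eqref{eqv} and \eqref{weak} are continuous in $(v,u)$, because $Fy=0$ and a test function is the sum of a linear and a bounded function. Hence (c) follows from the Arzel\`a-Ascoli theorem.

For (d), suppose first that $\beta$ is bounded and $u^0$ has a density. In the time variable $\int_0^tc$ the system is a locally Lipschitz, quasi-positive perturbation of the shift semigroup on $L_1((y_0,\infty),(1+y)\rd y)$. It has a non-negative mild solution, which is global by \eqref{bounds}. In general we mollify $u^0$, replace $\beta$ by $\min\{\beta,n\}$, and pass to the limit as in (c), the bounds in (a) being uniform in $n$.
\end{proof}

The right-hand side $R(t)$ of \eqref{equ} is a finite signed measure. Let $S_a$ be the shift by $a$ to the right. Integration of \eqref{weak} along characteristics gives
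\begin{equation}\label{duh}
u(t)=S_{s(t_0,t)}u(t_0)+\int_{t_0}^tS_{s(t',t)}R(t')\,\rd t'\,,\qquad s(t',t):=\int_{t'}^tc\,.
\end{equation}
In particular, $u(t)$ has no atom at $0$ for $t>t_0$. The same is then true on every invariant set.

\subsection{The Concave Order}\label{Sorder}

Let $\mathcal C$ be the cone of non-negative, continuous, concave functions on $[0,\infty)$. We write $u\preceq w$ if $\la u,\varphi\ra\le\la w,\varphi\ra$ for all $\varphi\in\mathcal C$. Functions in $\mathcal C$ are non-decreasing and subadditive. Therefore, if $\varphi\in\mathcal C$ and $u$ is supported in $[y_0,\infty)$,
\begin{equation}\label{signs}
0\le F\varphi\le\beta\varphi\,,\quad-U\la u,\varphi\ra\le Q(u;\varphi)\le0\,,\quad0\le N(u;\varphi)\le2\beta(y_0)\la u,\varphi\ra\,.
\end{equation}
We complete the family $(\varphi_x)_{x>0}$ by $\varphi_0:=1$ and $\varphi_\infty:=y$. For $x\in[0,\infty]$ we put
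\begin{gather*}
A_x(u):=\la u,\varphi_x\ra\,,\qquad T_x(u):=u([0,x))\,,\qquad F_x(u):=\la u,F\varphi_x\ra\,,\\
Q_x(u):=Q(u;\varphi_x)\,,\qquad N_x(u):=N(u;\varphi_x)\,.
\end{gather*}
Thus $A_0=U$, $F_0=\la u,\beta\ra$, $Q_0=-U^2$, $A_\infty=P$, and $F_\infty=Q_\infty=0$. Every $\varphi\in\mathcal C$ has the representation
\begin{equation}\label{rep}
\varphi=\varphi(0)\varphi_0+\varphi'(\infty)\varphi_\infty-\int_{(0,\infty)}\varphi_x\,\varphi''(\rd x)\,.
\end{equation}
Hence $u\preceq w$ if and only if $A_x(u)\le A_x(w)$ for all $x\in[0,\infty]$. An $x$ with equality is a \emph{contact point}.

If $u$ has no atom at $0$, then $A_x(u)/x$ increases to $A_0(u)$ as $x\to0$, and $A_x(u)$ increases to $A_\infty(u)$ as $x\to\infty$. So for $u$ and a fixed $w\ne0$ without an atom at $0$, Dini's theorem shows that $A_x(u)/A_x(w)$ is jointly continuous in $u$ and $x\in[0,\infty]$. This is why the extrema of such quotients used below are attained.

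\begin{lemma}\label{Lcontact}
Let $u\preceq w$ and let $x$ be a contact point. Then $F_x(u)\le F_x(w)$ and $Q_x(u)\le Q_x(w)$. If $u$ and $w$ have no atoms, then $T_x(u)\le T_x(w)$. If $0$ is the only contact point, then $F_0(u)<F_0(w)$.
\end{lemma}

\begin{proof}
The case $x=\infty$ is clear. The assertions for $x=0$ follow from \eqref{rep} with $\varphi=\beta$. Let $0<x<\infty$. The function $F\varphi_x$ vanishes on $[0,x]$, and $F\varphi_x(y)\le\beta(y)(y-x)$ for $y\ge x$. Its right derivative at $x$ is thus at most $\beta(x)$, and \eqref{H} gives $F\varphi_x+\beta(x)\varphi_x\in\mathcal C$. This proves the first inequality. By symmetry,
$$
Q_x(w)-Q_x(u)=\int\big\la w-u,\ \varphi_x(\cdot+z)-\varphi_x(z)-\varphi_x\big\ra\,(u+w)(\rd z)\ge0\,,
$$
because $\varphi_x(\cdot+z)-\varphi_x(z)\in\mathcal C$ and $\la w-u,\varphi_x\ra=0$. Finally, if there are no atoms, the derivative of $A_x(w)-A_x(u)$ vanishes at the contact point. This means that $u((x,\infty))=w((x,\infty))$, while $U(u)\le U(w)$.
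\end{proof}

Put $e_0:=0$ and $e_x:=1$ for $0<x\le\infty$.

\begin{lemma}\label{Ltouch}
Let $(v,u)$ be a solution on $[t_0,t]$ with $t_0<t$, let $w\in\M$ have no atoms, and let $\theta\in C^1([t_0,t])$ be positive. Suppose that $u\succeq\theta w$ on $[t_0,t]$ and $\sigma=1$, or that $u\preceq\theta w$ on $[t_0,t]$ and $\sigma=-1$. If $x$ is a contact point at time $t$, then at that time
\begin{equation}\label{K}
\begin{split}
\sigma\Big[ce_x\big(U-\theta U(w)\big)+c\theta T_x(w)&+F_x(u)-N_x(u)\\
&+\eta Q_x(u)-(\mu\theta+\theta')A_x(w)\Big]\le0\,.
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
For $t'$ close to $t$ let $X(t'):=x-s(t',t)$ if $0<x<\infty$, and $X:\equiv x$ otherwise. We have $\varphi_x(y+a)=a+\varphi_{x-a}(y)$ for $0\le a<x<\infty$. Hence \eqref{duh}, or \eqref{weak} if $x\in\{0,\infty\}$, yields
$$
\frac{\rd}{\rd t'}A_X(u)=ce_xU+F_X(u)-N_X(u)+\eta Q_X(u)-\mu A_X(u)\,.
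$$
Also, $\frac{\rd}{\rd t'}A_X(w)=c\,(e_xU(w)-T_X(w))$. The function $\sigma(A_X(u)-\theta A_X(w))$ is non-negative for $t'\le t$ and vanishes at $t$, so its derivative there is non-positive.
\end{proof}

\subsection{Stationary Profiles}\label{Sprof}

Given $c>0$ and $r\ge0$, a \emph{profile} is a measure $f\in\M$ with $P(f)=1$ such that, for some $\Lambda\in\R$ and all test functions,
\begin{equation}\label{prof}
c\la f,\varphi'\ra+\la f,F\varphi\ra+crQ(f;\varphi)=\Lambda\la f,\varphi\ra\,.
\end{equation}
For measures $f,\bar f,f_i,\dots$ of mass $P=1$ we denote the value of $U$ by $\rho,\bar\rho,\rho_i,\dots$. Taking $\varphi=y$ and $\varphi=1$ we find
\begin{equation}\label{ident}
\Lambda=c\rho\,,\qquad\la f,\beta\ra=\frac{B^2}{c(1+r)}\,,\qquad\text{where }B:=(1+r)c\rho\,.
\end{equation}
Note that $B=\la f,\beta\ra/\rho$ is the mean splitting rate per polymer.

\begin{lemma}\label{Lprof}
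For each $(c,r)$ there is a profile, with $\la f,1+y^2\ra$ bounded locally uniformly in $(c,r)$. Every profile has a density in $W_1^1(\R)$, satisfies $T_x(f)>0$ for $x>0$, and
\begin{equation}\label{P}
cT_x(f)+F_x(f)+crQ_x(f)=\Lambda A_x(f)\,,\qquad x\in[0,\infty]\,.
\end{equation}
\end{lemma}

\begin{proof}
Let $a:=2\beta(1)\int_0^1\xi(1-\xi)k_0(\xi)\,\rd\xi>0$. Choose $M_0,M_2\ge1$ with
\begin{equation}\label{MM}
cM_0^2\ge\beta(1)(1+M_0)\,,\qquad aM_2\ge a+2cr+3c\,.
\end{equation}
The set $\mathcal S:=\{f\in\M:P(f)=1,\ U(f)\le M_0,\ \la f,y^2\ra\le M_2\}$ is non-empty, convex, and compact. For small $\varepsilon>0$ let $F^\varepsilon$ be the operator $F$ with rate $\beta_\varepsilon:=\min\{\beta,\varepsilon^{-1/2}\}$. For $f\in\mathcal S$ define $g$ and $\Psi f$ by
$$
\la g,\varphi\ra:=\la f,\varphi+\varepsilon F^\varepsilon\varphi\ra+\varepsilon crQ(f;\varphi)\,,\qquad\Psi f:=\frac{S_{c\varepsilon}g}{P(g)+c\varepsilon U(g)}\,.
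$$
Then $g\ge0$ and $P(g)=P(\Psi f)=1$. From $\beta_\varepsilon\le\beta(1)(1+y)$ and $\beta_\varepsilon y^2\ge\beta(1)(y^2-y)$ we get
$$
U(\Psi f)\le\frac{M_0+\varepsilon\beta(1)(1+M_0)}{1+c\varepsilon M_0}\,,\qquad\la\Psi f,y^2\ra\le(1-\varepsilon a)M_2+\varepsilon(a+2cr+3c)\,.
$$
Thus $\Psi$ maps $\mathcal S$ continuously into itself and has a fixed point $f_\varepsilon$ by the Schauder-Tychonoff theorem. For each test function, $f_\varepsilon$ satisfies \eqref{prof} with $\Lambda=cU(f_\varepsilon)$ up to an error that vanishes as $\varepsilon\to0$. Any cluster point is a profile.

By \eqref{prof} the distributional derivative of a profile on $\R$ is a finite measure. So $f$ has a density, and then \eqref{prof} shows that $f'\in L_1(\R)$. Approximating $\varphi_x$ gives \eqref{P}. Finally, suppose that $m:=\min\operatorname{supp}f>0$ and take $\varphi=(m-y)_+^2$. All terms in \eqref{prof} vanish except $\la f,F\varphi\ra$, which is positive since $F\varphi\ge0$ on $[m,\infty)$ and $F\varphi>0$ on $[m,2m)$. Hence $m=0$.
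\end{proof}

The next result is the comparison principle for the shape.

\begin{proposition}\label{Pcomp}
Let $\Omega$ be an invariant set on which $P>0$, and put $f:=u/P$ and $r:=\eta P/c$. Let $\bar f$ be a profile for $(\bar c,\bar r)$. If $c\le\bar c$ and $r\le\bar r$ on $\Omega$, then $f\succeq\bar f$ on $\Omega$. If $c\ge\bar c$ and $r\ge\bar r$ on $\Omega$, then $f\preceq\bar f$ on $\Omega$.
\end{proposition}

\begin{proof}
Write $\bar a_x:=A_x(\bar f)$. Let $\theta$ be the minimum ($\sigma=1$) or the maximum ($\sigma=-1$) of $A_x(f)/\bar a_x$ over $\Omega\times[0,\infty]$. Then $\theta>0$, and $\sigma(1-\theta)\ge0$ because the quotient equals $1$ at $x=\infty$. At an extremal point we apply Lemma~\ref{Ltouch} with $w=\bar f$ and the factor $\theta P(t)$. Since $P'+\mu P=c\rho P$, division by $cP$ gives
$$
\sigma\Big[e_x(\rho-\theta\bar\rho)+\theta T_x(\bar f)+\frac1cF_x(f)+rQ_x(f)-\theta\rho\bar a_x\Big]\le0\,.
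$$
Lemma~\ref{Lcontact} and \eqref{signs} yield
$$
\sigma F_x(f)\ge\sigma\theta F_x(\bar f)\,,\qquad\sigma Q_x(f)\ge\sigma\theta^2Q_x(\bar f)\ge\sigma\theta Q_x(\bar f)\,.
$$
Eliminating $T_x(\bar f)$ by \eqref{P}, we arrive at
$$
\sigma\Big[(e_x-\theta\bar a_x)(\rho-\theta\bar\rho)+\theta(1-\theta)\bar\rho\bar a_x+\theta\Big(\frac1c-\frac1{\bar c}\Big)F_x(\bar f)+\theta(r-\bar r)Q_x(\bar f)\Big]\le0\,.
$$
The first product vanishes if $x=0$. If $x>0$, then $\theta\bar a_x=A_x(f)\le1$ and $\sigma(\rho-\theta\bar\rho)\ge0$. In both cases the product can be dropped, whence
\begin{equation}\label{S}
|1-\theta|\,\bar\rho\,\bar a_x\le-\sigma\Big[\Big(\frac1c-\frac1{\bar c}\Big)F_x(\bar f)+(r-\bar r)Q_x(\bar f)\Big]\,.
\end{equation}
By \eqref{signs} the right-hand side is non-positive for $\sigma=1$ under the first hypothesis and for $\sigma=-1$ under the second. Thus $\theta=1$.
\end{proof}

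This proof does not use the monomer equation. It therefore applies to a profile, viewed as a constant solution of \eqref{weak} with $\mu=\Lambda$ and $\eta=cr$. It follows that the profile $f_{c,r}$ is unique and that its eigenvalue $\Lambda(c,r)=c\rho$ is non-increasing in $r$. Uniqueness and the bounds in Lemma~\ref{Lprof} show that $\Lambda$ is continuous. We have $\Lambda_0=\Lambda(c_0,0)$.

\begin{lemma}\label{Lmono}
If $c_1<c_2$ and $r_1\le r_2$, then $B(c_1,r_1)<B(c_2,r_2)$. In particular, $\Lambda$ is strictly increasing in $c$.
\end{lemma}

\begin{proof}
Let $f_i:=f_{c_i,r_i}$ and $\theta:=\max_xA_x(f_1)/A_x(f_2)$. Let $x$ be a contact point of $f_1\preceq\theta f_2$, chosen positive if possible. By Lemma~\ref{Lcontact}, $T_x(f_1)\le\theta T_x(f_2)$ and $Q_x(f_1)\le\theta^2Q_x(f_2)$. We divide \eqref{P} for $f_1$ by $\theta$ and subtract \eqref{P} for $f_2$. Using $0\le-Q_x(f_2)\le\rho_2A_x(f_2)$ and $\rho_1\le\theta\rho_2$ we obtain
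\begin{equation}\label{mono}
\begin{split}
\Lambda_1-\Lambda_2&+\frac{(c_2-c_1)T_x(f_2)+F_x(f_2)-F_x(f_1)/\theta}{A_x(f_2)}\\
&\le(c_2r_2-\theta c_1r_1)_+\,\rho_2\le(r_2c_2\rho_2-r_1c_1\rho_1)_+\,.
\end{split}
\end{equation}
The fraction is positive by Lemmas~\ref{Lcontact} and~\ref{Lprof} and the choice of $x$. Hence
$$
\Lambda_1-\Lambda_2<(r_2\Lambda_2-r_1\Lambda_1)_+\,.
$$
If the right-hand side is positive, this is the assertion. Otherwise $\Lambda_1<\Lambda_2$, and the assertion follows from $r_1\le r_2$.
\end{proof}

\subsection{Equilibria and Extinction}

Define the strictly decreasing function
$$
\Gamma(p):=\frac{\tau(\lambda-\mu p)}{\gamma(1+\nu p)}\,,\qquad0\le p<\lambda/\mu\,.
$$
By \eqref{bounds} and \eqref{prof}, the endemic equilibria are precisely the states with $c=\Gamma(p)$ and $u=pf_{c,\eta p/c}$, where $p\in(0,\lambda/\mu)$ solves
$$
\Lambda\big(\Gamma(p),\eta p/\Gamma(p)\big)=\mu\,.
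$$
The left-hand side is continuous and strictly decreasing, and it equals $\Lambda_0$ at $p=0$. Jensen's inequality gives $\Lambda\le B\le\beta(1/\rho)=\beta(c/\Lambda)$, so the left-hand side is less than $\mu$ for $p$ near $\lambda/\mu$. Thus an endemic equilibrium exists if and only if $\mathcal R_0>1$, and it is unique.

\begin{proposition}\label{Pext}
If $\mathcal R_0\le1$, then $\{(\lambda/\gamma,0)\}$ is the only invariant set.
\end{proposition}

\begin{proof}
Let $\theta$ be the maximum of $A_x(u)/A_x(f_0)$ over $\Omega\times[0,\infty]$, where $\Omega$ is invariant, and suppose that $\theta>0$. On $\Omega$ we have
$$
v(t)=\frac\lambda\gamma-\int_{-\infty}^te^{-\gamma(t-t')}(cU)(t')\,\rd t'\,.
$$
At a maximizing state $u\ne0$, and thus $c<c_0$. Choose a contact point $x$ of $u\preceq\theta f_0$, positive if possible. From \eqref{K}, \eqref{P}, and $\Lambda_0\le\mu$ we get
$$
0\le\theta(c-c_0)T_x(f_0)+F_x(u)-\theta F_x(f_0)\,.
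$$
The right-hand side is negative by Lemmas~\ref{Lcontact} and~\ref{Lprof}. Hence $u=0$ and $v=\lambda/\gamma$ on $\Omega$.
\end{proof}

\subsection{Persistence}\label{Spers}

Let $\mathcal R_0>1$. Fix $\bar c<c_0$ with $\bar\Lambda:=\Lambda(\bar c,0)>\mu$, and put $\bar f:=f_{\bar c,0}$. We allow any $y_0\in[0,1]$ with $4\beta(y_0)<\bar\Lambda-\mu$.

\begin{proposition}\label{Ppers}
For solutions starting in a given compact subset of $\{P>0\}$, the mass $P(t)$ has a positive lower bound, uniformly in $t\ge0$. There is $\varepsilon>0$ such that $P\ge\varepsilon$ on every invariant set on which $P>0$.
\end{proposition}

\begin{proof}
Let $\omega(u):=\inf_xA_x(u)/A_x(\bar f)\le P(u)$. For $x>0$ we have $A_x(u)\ge\min\{x,1\}A_1(u)$ and $A_x(\bar f)\le(1+\bar\rho)\min\{x,1\}$, and also $A_0(u)\ge A_1(u)$. So $\omega(u)$ is comparable to $A_1(u)$. The test function $y-\Phi_1(y)$ lies in $\mathcal C$ and between $\varphi_1/2$ and $\varphi_1$. By \eqref{signs}, a solution with values in a compact set $\K$ therefore satisfies
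\begin{equation}\label{low}
\omega(u(t))\ge C^{-1}e^{-C(t-t')}\omega(u(t'))\,,\qquad t'\le t\,.
\end{equation}
We claim that there are $\varepsilon,T>0$, depending only on $\K$, with the following property: if the solution lies in $\K$ on $[t-T,t]$ and $0<\omega(u(t))<\varepsilon$, then $\omega(u(t))$ is not the minimum of $\omega(u)$ over $[t-T,t]$.

Indeed, $P\le RA_1(u)+\int_{y>R}y\,\rd u$ for $R\ge1$. For fixed $T$, \eqref{low} and the compactness of $\K$ thus make $P$ uniformly small on $[t-T,t]$ if $\varepsilon$ is small. By \eqref{bounds} we may choose first $T$ and then $\varepsilon$ so that $c(t)\ge\bar c$ and $2\eta U(t)\le\bar\Lambda-\mu$. If $\theta:=\omega(u(t))$ were the minimum, then $u\succeq\theta\bar f$ on $[t-T,t]$ with a contact point $x$ at time $t$. Then \eqref{K}, \eqref{signs}, Lemma~\ref{Lcontact}, and \eqref{P} would give
$$
0\ge\theta\big(\bar\Lambda-\mu-\eta U(t)-2\beta(y_0)\big)A_x(\bar f)>0\,.
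$$
This proves the claim.

Since $\omega(u(t))$ is continuous for $t>0$, the claim implies $\inf_{t\ge0}\omega\ge\min\{\varepsilon,\inf_{[0,T]}\omega\}$. The first assertion now follows from Lemma~\ref{L1}(a) and \eqref{low}. For the second, apply the claim with $\K=\K_0$ at a minimum point of $\omega$ on the invariant set.
\end{proof}

\subsection{Exclusion of Oscillations}

\begin{proposition}\label{Prigid}
Let $\gamma\ge\mu$. Every invariant set $\Omega$ on which $P>0$ is a single point.
\end{proposition}

\begin{proof}
With $\Sigma:=v+P$ and $D:=\la f,\beta\ra$ we have
\begin{equation}\label{ode}
\Sigma'=\lambda-\gamma\Sigma+(\gamma-\mu)P\,,\qquad P'=cU-\mu P\,,\qquad U'=DP-\mu U-\eta U^2\,,
\end{equation}
and, differentiating $(1+\nu P)c=\tau v$,
\begin{equation}\label{odec}
(1+\nu P)c'=H(c,P,U):=\tau\lambda-\gamma c-(\gamma-\mu)\nu cP-(\tau+\nu c)cU\,.
\end{equation}
Each of these derivatives vanishes where the corresponding function attains an extremum on $\Omega$. Let $P_\pm$ and $U_\pm$ be the maxima and minima of $P$ and $U$ on $\Omega$.

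\emph{Step 1: The range of $c$ and $r$.} The first equation in \eqref{ode} gives
$$
\lambda+(\gamma-\mu)P_-\le\gamma\Sigma\le\lambda+(\gamma-\mu)P_+\,.
$$
Hence $P_+<\lambda/\mu$, and $c\le\Gamma(P_+)$ where $P=P_+$, while $c\ge\Gamma(P_-)$ where $P=P_-$. At these points $cU=\mu P$. The map $p\mapsto\mu p/\Gamma(p)$ is an increasing bijection from $(0,\lambda/\mu)$ onto $(0,\infty)$. Defining $p_\pm$ by $U_\pm=\mu p_\pm/\Gamma(p_\pm)$, we conclude that $p_-\le P\le p_+$ on $\Omega$.

The function $H$ is strictly decreasing in $c$ and non-increasing in $P$ and $U$, and $H(\Gamma(p_\pm),p_\pm,U_\pm)=0$. Evaluating \eqref{odec} at the extrema of $c$ we find that, on $\Omega$,
$$
c_-:=\Gamma(p_+)\le c\le\Gamma(p_-)=:c_+\,,\qquad r_-:=\frac{\eta p_-}{c_+}\le r\le\frac{\eta p_+}{c_-}=:r_+\,.
$$

\emph{Step 2: The range of $D$.} Since $\eta U_\pm=\mu r_\pm$, the last equation in \eqref{ode} at the extrema of $U$ yields
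$$
\max_\Omega D\ge\frac{U_+(\mu+\eta U_+)}{p_+}=\frac{\mu^2(1+r_+)}{c_-}\,,\qquad\min_\Omega D\le\frac{\mu^2(1+r_-)}{c_+}\,.
$$
On the other hand, Proposition~\ref{Pcomp} gives $f_+\preceq f\preceq f_-$ with $f_\pm:=f_{c_\pm,r_\pm}$. Put $B_\pm:=B(c_\pm,r_\pm)$. As $\beta\in\mathcal C$, we infer from \eqref{ident} that
\begin{equation}\label{loop}
\frac{c_+(1+r_+)}{c_-(1+r_-)}\le\frac{\max D}{\min D}\le\frac{\la f_-,\beta\ra}{\la f_+,\beta\ra}=\frac{c_+(1+r_+)}{c_-(1+r_-)}\,\frac{B_-^2}{B_+^2}\,.
\end{equation}
Thus $B_+\le B_-$, and Lemma~\ref{Lmono} forces $c_-=c_+$. Then $p_-=p_+$ and $f_-=f_+$, so $c$, $P$, and $f$ are constant on $\Omega$.
\end{proof}

\subsection{Proof of Theorem~\ref{T1}}\label{Send}

By Lemma~\ref{L1}, the translates $(v,u)(t_n+\cdot)$ of a solution, with $t_n\to\infty$, converge along a subsequence to a solution on $\R$ lying in an invariant set. If $\mathcal R_0>1$ and $P(0)>0$, then $P\ge\varepsilon$ on this set by Proposition~\ref{Ppers}. This completes the proof of (b).

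Let $(v_e,u_e)$ now denote the disease-free equilibrium in case (a) and the endemic one in case (c). Propositions~\ref{Pext} and~\ref{Prigid} show that every solution in the stated class converges weakly to $(v_e,u_e)$.

Next, consider solutions $(v_n,u_n)$ whose initial values tend to $(v_e,u_e)$, and arbitrary times $t_n\ge0$. These solutions stay in one compact set, on which $P>0$ in case (c). If $t_n\to\infty$, the preceding argument gives $(v_n,u_n)(t_n)\to(v_e,u_e)$. If $(t_n)$ is bounded, a subsequence of the solutions converges to a solution starting at $(v_e,u_e)$. Extended by $(v_e,u_e)$ to $t<0$, this limit lies in an invariant set and is therefore constant. Thus $(v_e,u_e)$ is stable in the weak topology.

It remains to pass to the norm. In case (a) this is immediate, since $\|u\|=U+P$. In case (c) let $w:=u-u_e$, let $|\cdot|_1$ be the total variation norm, and let $Ku$ be the splitting gain term in \eqref{equ}. Then
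\begin{gather*}
\partial_tw+c\,\partial_yw+(\mu+\beta+2\eta U)w=\eta(u+u_e)*w+g\,,\\
g:=(c_e-c)\partial_yu_e+Kw-2\eta(U-U_e)u_e\,.
\end{gather*}
The map $y\mapsto\beta(y)\kappa(\cdot,y)/(1+y)$ is bounded and continuous from $[0,\infty)$ to $L_1$. Hence $K$ takes weakly convergent sequences in $\M$ to convergent sequences in $L_1$. Since also $\partial_yu_e\in L_1$, we have $|g|_1\to0$ as $(v,u)\to(v_e,u_e)$ weakly. If $2\eta|U-U_e|\le\mu$ on $[t_0,\infty)$, integration along characteristics and Gronwall's lemma give
$$
|w(t)|_1\le e^{-\mu(t-t_0)/2}|w(t_0)|_1+\frac2\mu\sup_{t'\ge t_0}|g(t')|_1\,.
$$
Finally, the negative part of $w$ is at most $u_e$, so for every $R>0$
$$
\|w\|\le(1+2R)|w|_1+|P-P_e|+2\int_R^\infty yu_e\,\rd y\,.
$$
Taking $t_0$ large yields convergence in norm, and taking $t_0=0$ yields stability in norm. \qed

\section{Proof of Theorem~\ref{T2}}

Let $k_0\equiv1$ and $\delta:=\beta(y_0)$, so that $\delta\to0$ as $y_0\to0$. We show that Proposition~\ref{Prigid} remains true for small $y_0$. All constants $C$, including those in $O(\cdot)$, depend only on the rates.

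Let $\Omega$ be an invariant set on which $P>0$. By Lemma~\ref{L1}(b) and Proposition~\ref{Ppers}, the functions $c$, $P$, and $U$ lie between $1/C$ and $C$ on $\Omega$. Let $h$ be the sum of their oscillations on $\Omega$. We have to prove that $h=0$.

\subsection{Preliminaries}

We write
$$
N_x(u)=\chi_xZ(u)\,,\qquad Z(u):=y_0\la u,b\ra\,,\qquad b(y):=\frac{\beta(y)}y\,,\qquad\chi_x:=\frac2{y_0}\int_0^{y_0}\varphi_x\,,
$$
so that $\chi_0=2$ and $\chi_\infty=y_0$. Consider measures $f$ supported in $[y_0,\infty)$ with $P(f)=1$ and $\la f,1+y^2\ra\le C$. For these, the Cauchy-Schwarz inequality gives $A_1(f)\ge1/C$. Thus $\rho$ and $\la f,\beta\ra$ are comparable to $1$, and $A_x(f)$ is comparable to $\min\{x,1\}$ for $x>0$. Together with \eqref{signs} this gives
\begin{equation}\label{est}
\chi_x+F_x(f)+|Q_x(f)|\le CA_x(f)\,,\qquad0\le Z(f)\le\delta\rho\,.
\end{equation}
For two such measures let $d(f,g):=\sup_x|A_x(f)/A_x(g)-1|$. We claim that
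\begin{equation}\label{lip}
|Z(f)-Z(g)|\le C\delta\,d(f,g)\,.
\end{equation}
Indeed, on $[y_0,\infty)$ we have
$$
b=b(y_0)-y_0b'(y_0+)-\int_{(y_0,\infty)}\varphi_x\,b''(\rd x)\,.
$$
Here $0\le-yb'\le b$, and $yb''=\beta''-2b'$ implies $\int_{(y_0,\infty)}x\,|b''|(\rd x)\le3b(y_0)$. Since $A_x(g)\le Cx$ for $x>0$ and $y_0b(y_0)=\delta$, \eqref{lip} follows.

Profiles are now supported in $[y_0,\infty)$, and $-N(f;\varphi)$ is added to the left-hand side of \eqref{prof}. They are constructed as in Lemma~\ref{Lprof}. One step of the scheme loses at most the mass $\varepsilon\delta$. This adds $\delta M_0$ and $\delta M_2$ to the right-hand sides in \eqref{MM}, which is harmless if $\delta\le a/2$. For each $(c,r)$ in a fixed compact subset of $(0,\infty)\times[0,\infty)$ we select one profile so obtained. It belongs to $W_1^1(\R)$, satisfies $\la f,1+y^2\ra\le C$, and solves \eqref{P} with $F_x-N_x$ in place of $F_x$. With $B:=(1+r)c\rho$ as before, \eqref{ident} becomes
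\begin{equation}\label{ident2}
\Lambda=c\rho-y_0Z(f)\,,\qquad\la f,\beta\ra=\frac{B^2}{c(1+r)}+(2-y_0\rho)Z(f)\,.
\end{equation}

\begin{lemma}\label{Lcomp2}
Let $\bar f$ be the profile for $(\bar c,\bar r)$, where $|c-\bar c|+|r-\bar r|=O(h)$ on $\Omega$. If $y_0$ is small, then $d(f,\bar f)=O(h)$ on $\Omega$. If in addition $c\le\bar c$ and $r\le\bar r$ on $\Omega$, then $f\succeq(1-C\delta h)\bar f$. If $c\ge\bar c$ and $r\ge\bar r$ on $\Omega$, then $f\preceq(1+C\delta h)\bar f$.
\end{lemma}

\begin{proof}
We repeat the computation in Proposition~\ref{Pcomp}, now with $P'+\mu P=(c\rho-y_0Z(f))P$. The last bracket before \eqref{S} acquires the additional term
$$
E=\theta(\chi_x-y_0\bar a_x)\frac{Z(\bar f)}{\bar c}-(\chi_x-y_0\theta\bar a_x)\frac{Z(f)}c\,.
$$
So \eqref{S} holds with $|E|/\theta$ added on the right, and $1/C\le\theta\le C$. Let $\bar d:=\max_\Omega d(f,\bar f)$. By \eqref{est} and \eqref{lip}, $|E|\le C\delta(\bar d+h)\bar a_x$. Using \eqref{S} for both signs we obtain $\bar d\le Ch+C\delta\bar d$, and hence $\bar d\le Ch$ for small $\delta$. Under either sign condition, \eqref{S} then gives $|1-\theta|\le C\delta h$ for the corresponding $\sigma$.
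\end{proof}

\subsection{The Moment Equations}

We apply Lemma~\ref{Lcomp2} with the values of $(c,r)$ at some point of $\Omega$. By \eqref{lip} there is a constant $z\in[0,\delta]$ with $Z(u)=zU+O(\delta h)$ on $\Omega$. The equation for $\Sigma$ is unchanged, and
\begin{align*}
P'&=(c-y_0z)U-\mu P+O(\delta h)\,,\\
U'&=DP-(\mu+2z)U-\eta U^2+O(\delta h)\,,\\
(1+\nu P)c'&=\tau\lambda-\gamma c-(\gamma-\mu)\nu cP-(\tau+\nu c)(c-y_0z)U+O(\delta h)\,.
\end{align*}
For small $y_0$ we have $c>y_0z$ on $\Omega$. Define $p_\pm$ by $\mu p_\pm=(\Gamma(p_\pm)-y_0z)U_\pm$. Then $p_\pm$ and $\Gamma(p_\pm)-y_0z$ lie between $1/C$ and $C$, and $p_+-p_-$ is comparable to $U_+-U_-$.

The functions $p\mapsto\mu p-(\Gamma(p)-y_0z)U_\pm$ have derivative at least $\mu$. The main term in the equation for $c$ is non-increasing in $P$ and $U$, has $c$-derivative at most $-\gamma$, and vanishes at $(\Gamma(p_\pm),p_\pm,U_\pm)$. Step~1 of Proposition~\ref{Prigid} therefore gives
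$$
p_--C\delta h\le P\le p_++C\delta h\,,\qquad c_-\le c\le c_+\,,\qquad r_-\le r\le r_+
$$
on $\Omega$, where now, with suitable constants,
$$
c_\pm:=\Gamma(p_\mp)\pm C\delta h\,,\qquad r_\pm:=\Big(\frac{\eta p_\pm}{\Gamma(p_\pm)}\pm C\delta h\Big)_+\,.
$$
In particular, $h\le C(p_+-p_-)+C\delta h$. For small $\delta$ it follows that
\begin{equation}\label{gap}
h/C\le c_+-c_-\le Ch\,,\qquad0\le r_+-r_-\le Ch\,.
\end{equation}

Let $f_\pm$ be the profiles for $(c_\pm,r_\pm)$. Each of the three relations in \eqref{loop} now holds up to a factor $1+O(\delta h)$, for the following reasons. At the extrema of $U$ we find, up to such factors,
$$
\max D\ge J(p_+)\frac{\mu^2(1+r_+)}{c_-}\,,\qquad\min D\le J(p_-)\frac{\mu^2(1+r_-)}{c_+}\,,
$$
where
$$
J(p):=\frac{\Gamma(p)}{\Gamma(p)-y_0z}\cdot\frac{1+2z/\mu+\eta p/(\Gamma(p)-y_0z)}{1+\eta p/\Gamma(p)}\,.
$$
Since $(\log J)'=O(\delta)$ on $[p_-,p_+]$, this gives the first relation. The second follows from Lemma~\ref{Lcomp2}. That lemma also gives $d(f_-,f_+)=O(h)$, so the third follows from \eqref{ident2}, \eqref{est}, and \eqref{lip}. We conclude that
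\begin{equation}\label{upper}
B_+-B_-\le C\delta h\,.
\end{equation}

\subsection{Quantitative Monotonicity}

\begin{lemma}\label{Lquant}
If $y_0$ is small, then $B_+-B_-\ge h/C$.
\end{lemma}

\begin{proof}
For every $m>0$ there is $m'\in(0,m)$ such that all selected profiles with $y_0\le m'$ satisfy
\begin{equation}\label{charge}
f((m',m))\ge m'\,.
\end{equation}
Otherwise a sequence of them with $y_0\to0$ would converge to a measure vanishing on $(0,m)$. Since $N(f;\varphi)=O(\delta)$ for each test function, the limit would be a profile for $y_0=0$, contrary to Lemma~\ref{Lprof}.

Let $\ell:=\sqrt{c_+/c_-}$ and $\tilde c:=c_+/\ell$. By \eqref{gap}, both $\ell-1$ and $\tilde c-c_-$ are comparable to $h$. Define the dilated measure $\tilde f$ by $\la\tilde f,\varphi\ra:=\ell\la f_+,\varphi(\cdot/\ell)\ra$. Then $P(\tilde f)=1$, $\tilde c\tilde\rho=c_+\rho_+$, and $f_+\preceq\tilde f\preceq\ell f_+$. The equation for $f_+$ turns into
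$$
\tilde cT_x(\tilde f)+F_x(\tilde f)+G_x-\tilde\chi_xZ(f_+)+\tilde cr_+Q_x(\tilde f)=\Lambda_+A_x(\tilde f)\,.
$$
Here $\tilde\chi_x:=(2\ell/y_0)\int_0^{y_0}\varphi_x(y/\ell)\,\rd y$ lies between $\chi_x$ and $\ell\chi_x$, and
$$
G_x:=\ell\int\big(\beta(y)-\beta(y/\ell)\big)\,x\Big(1-\frac{\ell x}y\Big)_+f_+(\rd y)\ge0\,,
$$
where the factor $x(1-\ell x/y)_+$ is read as $1$ for $x=0$ and as $0$ for $x=\infty$.

Let $\theta:=\max_xA_x(f_-)/A_x(\tilde f)=1+O(h)$, and let $x$ be a maximum point. By \eqref{est} and \eqref{lip},
$$
\big|\tilde\chi_xZ(f_+)-\chi_xZ(f_-)/\theta\big|\le C\delta hA_x(\tilde f)\,.
$$
The subtraction leading to \eqref{mono}, applied to $f_-$ and $\tilde f$ and combined with \eqref{ident2} and Lemma~\ref{Lcontact}, thus gives
\begin{equation}\label{mono2}
c_-\rho_--c_+\rho_++\frac{(\tilde c-c_-)T_x(\tilde f)+G_x}{A_x(\tilde f)}\le(r_+c_+\rho_+-r_-c_-\rho_-)_++C\delta h\,.
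\end{equation}

We show that the fraction is at least $h/C$. Fix $m>0$ with $\beta'(m)>0$, and take $m'$ from \eqref{charge}. On $(m',m)$ concavity gives $\beta(y)-\beta(y/\ell)\ge(1-1/\ell)m'\beta'(m)$. If $\ell x\le m'/2$, it follows that $G_x\ge hA_x(\tilde f)/C$. If $\ell x>m'/2$, then $A_x(\tilde f)\le1$, and \eqref{charge} with $m'/2$ in place of $m$ gives $T_x(\tilde f)\ge T_{m'/2}(f_+)\ge1/C$.

For small $\delta$, \eqref{mono2} now implies
$$
c_-\rho_--c_+\rho_++h/C\le(r_+c_+\rho_+-r_-c_-\rho_-)_+\,.
$$
If the right-hand side is positive, this is the assertion. Otherwise $B_+-B_-\ge(1+r_-)(c_+\rho_+-c_-\rho_-)\ge h/C$.
\end{proof}

\subsection{Proof of Theorem~\ref{T2}}

For small $y_0$, Lemma~\ref{Lquant} and \eqref{upper} force $h=0$. By Lemma~\ref{Lcomp2}, $f$ is then constant on $\Omega$ as well. So every invariant set on which $P>0$ consists of a single endemic equilibrium. Such a set exists by Lemma~\ref{L1} and Proposition~\ref{Ppers}. The equilibrium is unique, since two endemic equilibria would together form an invariant set. It is a multiple of a profile and hence has a density in $W_1^1(\R)$. The argument of Subsection~\ref{Send}, with the gain term $Ku$ restricted to $y>y_0$, now yields its global asymptotic stability. \qed

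\begin{thebibliography}{99}

\bibitem{AS} D.~Angeli, E.~D.~Sontag. Monotone control systems. \emph{IEEE Trans. Automat. Control} 48 (2003).

\bibitem{BT} A.~Bhattacharya, S.~Throm. Convergence to equilibrium for a class of coagulation-fragmentation equations without detailed balance. arXiv:2602.10059.

\bibitem{C10} V.~Calvez, N.~Lenuzza, M.~Doumic, J.-P.~Deslys, F.~Mouthon, B.~Perthame. Prion dynamics with size dependency--strain phenomena. \emph{J. Biol. Dyn.} 4 (2010).

\bibitem{C09} V.~Calvez, N.~Lenuzza, D.~Oelz, J.-P.~Deslys, P.~Laurent, F.~Mouthon, B.~Perthame. Size distribution dependence of prion aggregates infectivity. \emph{Math. Biosci.} 217 (2009).

\bibitem{CDP} J.~Calvo, M.~Doumic, B.~Perthame. Long-time asymptotics for polymerization models. \emph{Comm. Math. Phys.} 363 (2018). arXiv:1707.09777.

\bibitem{DLP} P.~Degond, J.-G.~Liu, R.~L.~Pego. Coagulation-fragmentation model for animal group-size statistics. \emph{J. Nonlinear Sci.} 27 (2017).

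\bibitem{DG} M.~Doumic, P.~Gabriel. Eigenelements of a general aggregation-fragmentation model. \emph{Math. Models Methods Appl. Sci.} 20 (2010).

\bibitem{DGL} M.~Doumic, T.~Goudon, T.~Lepoutre. Scaling limit of a discrete prion dynamics model. \emph{Commun. Math. Sci.} 7 (2009). arXiv:0907.2297.

\bibitem{EPW} H.~Engler, J.~Pr\"uss, G.~F.~Webb. Analysis of a model for the dynamics of prions II. \emph{J. Math. Anal. Appl.} 324 (2006).

\bibitem{G12} P.~Gabriel. Long-time asymptotics for nonlinear growth-fragmentation equations. \emph{Commun. Math. Sci.} 10 (2012). arXiv:1102.2871.

\bibitem{G15} P.~Gabriel. Global stability for the prion equation with general incidence. \emph{Math. Biosci. Eng.} 12 (2015). arXiv:1406.1807.

\bibitem{GPW06} M.~L.~Greer, L.~Pujo-Menjouet, G.~F.~Webb. A mathematical analysis of the dynamics of prion proliferation. \emph{J. Theoret. Biol.} 242 (2006).

\bibitem{GvDWW07} M.~L.~Greer, P.~van den Driessche, L.~Wang, G.~F.~Webb. Effects of general incidence and polymer joining on nucleated polymerization in a model of prion proliferation. \emph{SIAM J. Appl. Math.} 68 (2007).

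\bibitem{Kr} M.~A.~Krasnosel'skii. \emph{Positive Solutions of Operator Equations}. Noordhoff, Groningen, 1964.

\bibitem{LW} E.~Leis, Ch.~Walker. Existence of global classical and weak solutions to a prion equation with polymer joining. arXiv:1703.08331.

\bibitem{LW2} E.~Leis, Ch.~Walker. Uniqueness of weak solutions to a prion equation with polymer joining. arXiv:1703.08335.

\bibitem{Masel} J.~Masel, V.~A.~A.~Jansen, M.~A.~Nowak. Quantifying the kinetic parameters of prion replication. \emph{Biophys. Chem.} 77 (1999).

\bibitem{PPWZ} J.~Pr\"uss, L.~Pujo-Menjouet, G.~F.~Webb, R.~Zacher. Analysis of a model for the dynamics of prions. \emph{Discrete Contin. Dyn. Syst. Ser. B} 6 (2006).

\bibitem{SS} M.~Shaked, J.~G.~Shanthikumar. \emph{Stochastic Orders}. Springer, New York, 2007.

\end{thebibliography}
\end{document}
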